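\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.75,a4paper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\lpc}{\lambda_{p^\complement}}

\title{Order and sharp asymptotics of the percolation thresholds\\ of the contact process on the regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the $d$-regular tree, let $\lambda_1$ and $\lambda_2$ be the global and local survival thresholds of the contact process, and let $\lambda_p$ and $\lpc$ be the percolation thresholds of the infected and of the healthy vertices under the upper invariant measure. Fernley and Jacob proved that
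\[0<\lambda_1<\lambda_p<\lambda_2<\lpc<+\infty\]
for $d\ge7$. We prove this for all $d\ge4$, and we prove $\max(\lambda_p,\lambda_2)<\lpc$ for $d=3$. We also determine both percolation thresholds to second order:
\[
\lambda_p=\frac1d+\frac{\coth 1}{d^2}+O(d^{-3}),\qquad \lpc=1+\frac1{3d^2}+O(d^{-3}).
\]
\end{abstract}

\section{Introduction}

An epidemic in equilibrium divides a network into an infected part and a healthy part, and either part may or may not contain a giant component. For the contact process on the regular tree this gives two percolation transitions, in addition to the two classical survival transitions. This paper is about where these transitions are and in which order they occur.

Let $\T_d$ be the tree in which all degrees equal $d\ge3$, with root $\circ$. We build the contact process from independent Poisson processes of \emph{marks}: recoveries at rate $1$ on every vertex, and arrows at rate $\lambda$ on every directed edge. An infection path moves forward in time, may follow arrows, and meets no recovery. The set $\xi^A_t$ consists of the vertices reached at time $t$ by infection paths from $A\times\{0\}$. The threshold $\lambda_1$ is the infimum of the rates at which $\xi^{\{\circ\}}$ survives with positive probability. The threshold $\lambda_2$ is defined in the same way for local survival, the event that $\circ\in\xi_t^{\{\circ\}}$ for arbitrarily large $t$. One has $0<\lambda_1<\lambda_2$ by \cite{Pem,Lig96}.

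By self-duality, the upper invariant measure is the law of
\[
X=\{v:\ \xi^{\{v\}}_t\neq\varnothing\text{ for all }t\},
\]
whose density we denote by $\rho=\rho(\lambda)$. A set percolates if it has an infinite connected component, and we put
\[
\lambda_p=\inf\{\lambda:\p(X\text{ percolates})>0\},\qquad
\lpc=\sup\{\lambda:\p(X^\complement\text{ percolates})>0\}.
\]

The study of $\lambda_p$ began with Liggett and Steif \cite{LS}, who showed that it is finite on $\T_d$ and on lattices of dimension at least two. The closest work to ours is that of Fernley and Jacob \cite{FJ}. For all $d\ge3$ they proved
\begin{equation}\label{eq:FJ}
\lambda_1<\lambda_p\le\frac1{d-2},\qquad 1-\frac2d\le\lpc\le1+\frac1{d-2},
\end{equation}
and for $d\ge7$ they improved the bound on $\lambda_p$ to $1/(d-2+\frac1{91})$. Using the bounds on $\lambda_2$ from \cite{Pem,Lig99}, they deduced that $\lambda_p<\lambda_2$ for $d\ge5$ and that $\lambda_2<\lpc$ for $d\ge7$. They left open the smaller degrees and the second-order behaviour of $\lambda_p$. Since then Fernley \cite{Fer} has characterised the limit of $\sqrt d\,\lambda_2$ as $d\to\infty$.

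\section{Results}

The first theorem orders the thresholds.

\begin{theorem}\label{thm:order}
On $\T_d$ we have
\begin{enumerate}[label=(\alph*)]
\item $\lambda_2\le1<\lpc$ for every $d\ge3$;
\item $\lambda_p<\lambda_2$ for every $d\ge4$.
\end{enumerate}
Hence $0<\lambda_1<\lambda_p<\lambda_2<\lpc<+\infty$ for every $d\ge4$.
\end{theorem}

The second locates $\lambda_p$.

\begin{theorem}\label{thm:p}
The threshold $\lambda_p$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $\lambda_p\le 5/6$ for $d=3$, and for every $d\ge4$
\[\lambda_p\le\frac1{d-2+\frac14};\]
\item as $d\to\infty$,
\[\lambda_p=\frac1d+\frac{\coth1}{d^2}+O(d^{-3}).\]
Moreover, with $a_*=\coth 1-1=2/(e^2-1)$,
\[\lambda_p-\lambda_1=\frac{a_*}{d^2}+O(d^{-3}),\qquad\rho(\lambda_p)=\frac{a_*}d+O(d^{-2}).\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Section 2]{FJ} the limit points of $d^2(\lambda_p-d^{-1})$ are confined to $[1,2-\frac1{91}]$, and the authors did not expect their upper bound to come down to $4/3$. The limit $\coth1=1.3130\ldots$ lies just below that value. The infected set starts to percolate at about $0.313$ times the density required by independent site percolation.
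\end{remark}

\begin{remark}
We do not settle the order of $\lambda_p$ and $\lambda_2$ on $\T_3$, which is now the only undecided comparison among the four thresholds. There $\lambda_1<\lambda_p\le5/6$ and $0.609\le\lambda_2\le1$, the bound $0.609$ being from \cite{Lig96}.
\end{remark}

The third locates $\lpc$.

\begin{theorem}\label{thm:pc}
The threshold $\lpc$ satisfies
\begin{enumerate}[label=(\alph*)]
\item for every $d\ge3$,
\[\lpc\ge1+\frac{(d-2)^2}{(d-1)^2(3d^2-4d-1)};\]
\item as $d\to\infty$,
\[\lpc=1+\frac1{3d^2}+O(d^{-3}).\]
\end{enumerate}
\end{theorem}

\section{Methods of proofs}

Besides the results of \cite{FJ} recalled above and the Harris inequality for the marks, we use three known facts.
\begin{enumerate}[label=(K\arabic*)]
\item For every finite set $A$, the law of $X$ given $X\cap A=\varnothing$ is positively associated. This is due to van den Berg, H\"aggstr\"om and Kahn \cite[Section 3]{BHK}, and was applied to percolation of $X$ in \cite{LS}.
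\item We have $\lambda_1\ge1/(d-1)$, and $\rho(\lambda)\to0$ as $\lambda\downarrow\lambda_1$. For $\lambda>\lambda_1$ the mean $\E|\xi_t^{\{\circ\}}|$ grows exponentially in $t$. See \cite{Pem,MSZ} and \cite[Part I, Section 4]{Lig99}.
\item Suppose that $\xi^{\{x\}}$ reaches $\circ$ with probability at least $c\beta^{\operatorname{dist}(x,\circ)}$ for all $x$, where $c>0$ and $\beta>1/\sqrt{d-1}$. Then $\lambda\ge\lambda_2$. This is due to Lalley and Sellke \cite{LaS}; see \cite[Part I, Theorem 4.65]{Lig99}.
\end{enumerate}

For finite $A$ write $p(A)=\p(A\subset X)$ and $q(A)=\p(A\cap X=\varnothing)$. An \emph{$n$-segment} is the vertex set of a simple path with $n$ vertices. Let $p_n$ and $q_n$ be the values of $p$ and $q$ on an $n$-segment, with $p_0=q_0=1$. For any vertex $v$, in $A$ or not, let $k_v=k_v(A)$ be its number of neighbours in $A$. The generator on finite sets is
\[
\Lc f(A)=\sum_{x\in A}\big(f(A\setminus x)-f(A)\big)+\lambda\sum_{y\notin A}k_y\big(f(A\cup y)-f(A)\big).
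\]
Since $q(A)$ is the extinction probability from $A$, we have $\Lc q=0$. The usual supermartingale argument, as in \cite{HL}, gives
\begin{equation}\label{eq:super}
Q\ge0,\quad Q(\varnothing)=1,\quad\Lc Q\le0\qquad\Longrightarrow\qquad q\le Q.
\end{equation}
Throughout the paper, for $x\sim y$,
\[
b=\p(y\in X\mid x\notin X)=1-\frac{q_2}{q_1},\qquad \pi=1-\frac1{\lambda(d-1)}.
\]

\begin{lemma}\label{lem:id}
Let $\lambda\ge1/(d-1)$. The ratio $q_{n+1}/q_n$ is non-decreasing in $n$, and
\[
\frac\rho{1-\rho}=\lambda db,\qquad p_2=\Big(1-\frac1{\lambda d}\Big)\rho,\qquad
\frac b{1-b}=\lambda(d-1)\Big(1-\frac{q_3}{q_2}\Big),\qquad b\le\pi.
\]
If $y,z$ are distinct neighbours of $x$, then $\p(y,z\in X,\ x\notin X)=\pi\rho/(\lambda d)$.
\end{lemma}

\begin{proof}
Applying (K1) to the interior of an $(n+1)$-segment gives $q_{n+1}q_{n-1}\ge q_n^2$. On $1$-segments and $2$-segments the equation $\Lc q=0$ reads
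\[
1-q_1=\lambda d(q_1-q_2),\qquad q_1-q_2=\lambda(d-1)(q_2-q_3).
\]
This gives the three displayed identities, the second of which is in \cite[Section 5]{FJ}. It also gives
\[\p(y,z\in X,\ x\notin X)=(q_1-q_2)-(q_2-q_3)=\pi(q_1-q_2)=\frac{\pi\rho}{\lambda d}.\]
If $\rho>0$, then $\pi=\p(z\in X\mid x\notin X,\,y\in X)\ge b$ by (K1). If $\rho=0$, then $b=0\le\pi$.
\end{proof}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:seg} shows that percolation is decided by comparing $p_n$ or $q_n$ with $(d-1)^{-n}$. This takes the place of the mass transport argument of \cite{FJ}.
\item Section~\ref{sec:pc} proves Theorem~\ref{thm:pc}. The lower bound comes from $\Lc q=0$ on a $3$-segment, and the upper bound from \eqref{eq:super}.
\item Section~\ref{sec:two} proves that $\lambda_2\le1$ for all $d$, and that $\lambda_2>4/9$ for $d=4$. Theorem~\ref{thm:order}(a) follows by Theorem~\ref{thm:pc}(a). Theorem~\ref{thm:order}(b) for $d=4$ follows by Theorem~\ref{thm:p}(a), and the case $d\ge5$ is in \cite{FJ}.
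\item Section~\ref{sec:up} derives a convolution inequality for $(p_n)$ from stationarity and (K1). It yields both upper bounds on $\lambda_p$.
\item Section~\ref{sec:low} proves the matching lower bound, by cutting an infected segment into pieces with one source of infection each.
\end{itemize}

\section{From segments to percolation}\label{sec:seg}

From now on fix an end of $\T_d$, so that every vertex has one parent and $d-1$ children. Let $T(v)$ consist of $v$ and its descendants. The next proof embeds Galton--Watson processes, in the manner of \cite{MSZ,LaS}.

\begin{proposition}\label{prop:seg}
If $(d-1)^np_n\to0$, then almost surely $X$ does not percolate. If $(d-1)^kp_k>1$ for some $k$, then $X$ percolates with positive probability. Both statements also hold for $X^\complement$, with $q$ in place of $p$.
\end{proposition}

\begin{proof}
The first statement is a first moment bound. For the second, distinguish one child $w^+$ of every vertex $w$. Given $N$, define the block
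\[\mathcal B(v)=T(v)\setminus\bigcup_wT(w^+),\]
where $w$ ranges over the $N$th generation below $v$. In the case of $X$, call $x\in\mathcal B(v)$ \emph{good} if the infection from $x$ survives when confined to $\mathcal B(v)$. In the case of $X^\complement$, call it good if that infection dies out without leaving $\mathcal B(v)$. Declare $w^+$ an offspring of $v$ if the whole segment $[v,w]$ is good, and repeat the construction from each offspring. The blocks are disjoint, so this is a Galton--Watson process, and its survival implies percolation. We claim the following, with constants that do not depend on $N$.
\begin{enumerate}[label=(\roman*)]
\item Each vertex of $[v,w]$ is good with probability at least some $c>0$.
\item For each $\varepsilon>0$ there is $R$ such that a vertex of $[v,w]$ at distance at least $R$ from $v$ and $w$ lies in $X$ (respectively $X^\complement$) without being good with probability at most $\varepsilon$.
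\end{enumerate}
Cut the middle part of $[v,w]$ into $k$-segments. By the Harris inequality, the mean number of offspring is at least $(d-1)^Nc^{2R+k}(p_k-k\varepsilon)^{(N+1)/k}$, or the same with $q_k$. For small $\varepsilon$ this tends to infinity with $N$, so it remains to prove the claims.

For $X^\complement$, (i) holds with $c=1/(1+\lambda d)$, and (ii) holds because an infection that dies out visits finitely many vertices.

For $X$, call a child $y$ of a vertex of a finite set $A$ \emph{free} if $T(y)\cap A=\varnothing$. The trees $T(y)$ of free children are disjoint. Sending each non-free child $y$ to a nearest vertex of $A\cap T(y)$ is injective, so at least $|A|/2$ vertices of $A$ have a free child. Each of them infects a given free child before recovering with probability $h=\lambda/(1+\lambda)$, independently.

Let $\zeta$ be the process from $v$ confined to $T(v)$, and let $\sigma$ be its survival probability. Suppose $\sigma=0$. Then $\frac h2\E|\zeta_t|\le1$ for every $t$, since otherwise restarting from the free children of $\zeta_t$ would give a supercritical branching process inside $\zeta$. Splitting infection paths at their last departure from $\circ$, we get
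\[\E|\xi_t^{\{\circ\}}|\le1+\lambda d\int_0^t\E|\zeta_s|\,ds=O(1+t).\]
This contradicts (K2), because $p_k>0$ forces $\lambda>\lambda_1$. Hence $\sigma>0$.

Every $x\in\mathcal B(v)$ now survives inside $\mathcal B(v)\cap T(x)$ with probability at least $c=h\sigma^2$. This is clear below generation $N$. From any other $x$, the infection reaches generation $N$ with probability at least $\sigma$, then infects an undistinguished child with probability at least $h$, and then survives in the tree of that child with probability $\sigma$. This proves (i).

For (ii), choose $K$ with $(1-hc)^K\le\varepsilon/2$. On survival $|\xi_t^{\{x\}}|\to\infty$ almost surely. So we can choose $t$ and then $R$ such that, outside an event of probability $\varepsilon/2$, a surviving infection from $x$ stays within distance $R-1$ of $x$ up to time $t$ and then has at least $2K$ vertices. Their free children lie in $\mathcal B(v)$. They provide $K$ independent attempts to survive in $\mathcal B(v)$, each succeeding with probability at least $hc$.
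\end{proof}

\section{Bounds on $\lpc$}\label{sec:pc}

In this section $\lambda\ge1$, $m=d-1$ and $B=\lambda\pi=\lambda-1/m$, so that $1+mB=\lambda m$.

\subsection{Lower bound for $d\ge3$}

Put $B_0=\lambda(1-q_3/q_2)$. Lemma~\ref{lem:id} gives
\[B_0\le\lambda b\le B,\qquad q_1/q_2=1+mB_0,\qquad 1/q_1\le1+dB.\]
Let $A$ be a $3$-segment with ends $x,z$. Each of its $3m-1$ outside neighbours $v$ is an end of a $3$-segment whose other two vertices lie in $A$. Applying (K1) to those two vertices gives $\p(v\in X\mid A\cap X=\varnothing)\le1-q_3/q_2$. Since also $q(\{x,z\})\ge q_1^2$, the equation $\Lc q(A)=0$ implies
\[2q_2+q_1^2\le\big(3+(3m-1)B_0\big)q_3.\]
Therefore
\[
\frac{q_2}{q_3}\le\frac{3+(3m-1)B_0}{2+(1+mB_0)/(1+dB)}
\le\frac{(3\lambda m-B)(\lambda m+B)}{3\lambda m+2B}
=\lambda m-\frac{B^2}{3+(3m+2)B},
\]
where the second inequality holds because the fraction before it increases with $B_0$. The subtracted term increases with $B$, so it is at least its value at $\lambda=1$. Thus $q_2/q_3<m$ whenever
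\[1\le\lambda<1+\frac{(m-1)^2}{m^2(3m^2+2m-2)}.\]
As $q_n\ge q_2(q_3/q_2)^{n-2}$, Proposition~\ref{prop:seg} shows that $X^\complement$ then percolates. This proves Theorem~\ref{thm:pc}(a), and with it the lower bound in Theorem~\ref{thm:pc}(b).

\subsection{Matching upper bound for large $d$}

Let $\lambda\in[1,2]$. Put $D=1+dB$ and $\varepsilon=B/D$, so that $D$ is of order $d$, $\varepsilon<1/d$ and $D(1-\varepsilon)=\lambda m$. Let $s_j(A)$ be the number of $j$-segments contained in $A$, and set
\[
Q_0(A)=D^{-|A|}(1-\varepsilon)^{-s_2(A)}e^{\varepsilon^2s_3(A)/3},\qquad
\Pi(A)=|A|+\sum_{v\in\T_d}k_v^2(k_v-1).
\]

\begin{lemma}
There is an absolute constant $K$ such that $Q=Q_0e^{K\Pi/d^3}$ satisfies $\Lc Q\le0$ for all large $d$ and all $\lambda\in[1,2]$.
\end{lemma}

\begin{proof}
We first show that $\Lc Q_0/Q_0=O(d^{-2}\Pi)$, uniformly in $A$. Let $t_v$ be the number of $3$-segments in $A\cup v$ that contain $v$. Then
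\[t_v\le\binom{k_v}2+\sum_{x\in A,\,x\sim v}k_x\le2dk_v.\]
We have $\sum_{x\in A}t_x=3\sum_{x\in A}\binom{k_x}2$ and, using $2k_xk_y\le k_x^2+k_y^2$, also $\sum_{x\in A}k_xt_x\le2\sum_{x\in A}k_x^3\le4\Pi$. Removing $x$ multiplies $Q_0$ by
\begin{equation}\label{eq:death}
D(1-\varepsilon)^{k_x}e^{-\varepsilon^2t_x/3}
=D\Big(1-\varepsilon k_x+\varepsilon^2\binom{k_x}2-\frac{\varepsilon^2t_x}3+O\big(\varepsilon^3(k_x^3+k_xt_x)\big)\Big).
\end{equation}
The terms in $\varepsilon^2$ cancel on summation. So recoveries contribute $B(d|A|-2s_2)+O(d^{-2}\Pi)$ to $\Lc Q_0/Q_0$.

Adding a vertex $y$ with $k_y\ge1$ multiplies $Q_0$ by
\begin{equation}\label{eq:birth}
\frac{(1-\varepsilon)^{1-k_y}e^{\varepsilon^2t_y/3}}{\lambda m}=\frac1{\lambda m}\Big(1+O\Big(\frac{k_y-1}d+\frac{t_y}{d^2}\Big)\Big).
\end{equation}
Here $\sum_{y\notin A}k_y=d|A|-2s_2$ and $\sum_yk_y(k_y-1)\le\Pi$, while
\[
\sum_{y\notin A}k_yt_y\le\Pi+d\sum_{x\in A}k_x+d\sum_{y\notin A}k_y(k_y-1)=O(d\,\Pi).
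\]
So infections contribute $-B(d|A|-2s_2)+O(d^{-2}\Pi)$, which proves the first assertion.

Now we include the factor $e^{K\Pi/d^3}$, assuming $d\ge K$. Removing a vertex $x$ with parent $v$ lowers $\Pi$ by at least $\delta_x=1+k_v(k_v-1)\le d^2$. Each $v$ has at least $k_v-1$ children in $A$, so $\sum_{x\in A}\delta_x\ge\Pi/2$. The left side of \eqref{eq:death} is at least a constant times $d$. Hence the contribution of recoveries goes down by at least $cKd^{-2}\Pi$, for an absolute constant $c>0$.

Adding $y$ raises $\Pi$ by at most $\Delta_y=1+4\sum_{v\sim y}k_v^2\le5d^3$, and \eqref{eq:birth} is $O(1/d)$. Hence the contribution of infections goes up by at most $C_Kd^{-4}\sum_yk_y\Delta_y$, where $C_K$ depends only on $K$. The vertices with $k_v\ge1$ induce a forest $F$ with at most $d|A|$ edges. Therefore
\[
\sum_y\sum_{v\sim y}k_yk_v^2\le\sum_{\{y,v\}\text{ edge of }F}(k_y^3+k_v^3)\le2d|A|+d\sum_{v\in F}(k_v^3-1)\le2d\,\Pi,
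\]
and so $\sum_yk_y\Delta_y\le9d\,\Pi$. Altogether $\Lc Q/Q\le d^{-2}\Pi\,(C-cK+9C_K/d)$ with $C$ absolute. Choose $K$ large, and then $d$ large.
\end{proof}

An $n$-segment has $\Pi\le5n$, so \eqref{eq:super} gives
\[m^nq_n\le\Big(\lambda^{-1}\exp\Big(\frac1{3d^2}+\frac{5K}{d^3}\Big)\Big)^n.\]
By Proposition~\ref{prop:seg}, $\lpc\le\exp(\frac1{3d^2}+\frac{5K}{d^3})$ for large $d$. This completes the proof of Theorem~\ref{thm:pc}.

\section{Bounds on $\lambda_2$}\label{sec:two}

\subsection{Upper bound for $d\ge3$}

The bound $\lambda_2\le1/(\sqrt{d-1}-1)$ of \cite{Lig99} comes from (K3) by following one infected vertex. We follow up to three.

\begin{proposition}
For every $d\ge3$ we have $\lambda_2\le1$.
\end{proposition}

\begin{proof}
Since $\T_3\subset\T_d$, it suffices to take $d=3$ and $\lambda=1$. In this proof only, parents are taken in the direction of $\circ$, and $|x|=\operatorname{dist}(x,\circ)$. For $x\ne\circ$, let $\bar x$ be its parent, let $y,y'$ be its children in either order, and let $z$ be either child of $y$. The table lists six types of set with \emph{base} $x$, and a value $v_i$ for each type.

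We define a Markov chain contained in the contact process. It obeys all recoveries and the listed arrows, and ignores other arrows. After an arrow it discards a vertex if necessary, so as to have the listed type. A superscript $\uparrow$ means that the base moves to its parent, and $\downarrow$ that it moves to a child. Each entry has rate $1$.

\begin{center}\small
\begin{tabular}{clclll}
\toprule
$i$&set&$v_i$&recoveries&arrows&drift\\
\midrule
1&$\{x\}$&85&$\varnothing$&$x\to\bar x$: $2^\uparrow$;\quad $x\to y,y'$: $2,2$&$0$\\
2&$\{x,y\}$&100&$1^\downarrow,1$&$x\to\bar x$: $5^\uparrow$;\quad $x\to y'$: $3$;\quad $y\to$ its children: $5,5$&$221/35$\\
3&$\{x,y,y'\}$&107&$4,2,2$&$x\to\bar x$: $5^\uparrow$&$3/5$\\
4&$\{y,y'\}$&83&$1^\downarrow,1^\downarrow$&$y,y'\to x$: $3,3$&$24/7$\\
5&$\{x,y,z\}$&104&$2^\downarrow,6,2$&$x\to\bar x$: $5^\uparrow$;\quad $x\to y'$: $3$&$1/35$\\
6&$\{x,z\}$&96&$1^{\downarrow\downarrow},1$&$x\to\bar x$: $2^\uparrow$;\quad $x\to y'$: $2$;\quad $x,z\to y$: $5,5$&$18/49$\\
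\bottomrule
\end{tabular}
\end{center}

Give weight $v_i(5/7)^{|x|}$ to a set of type $i$ with base $x$, and weight $0$ to $\varnothing$. The last column is the drift of the weight divided by $(5/7)^{|x|}$. For example, type $5$ gives $\frac57\cdot100+96+100+\frac75\cdot104+107-5\cdot104=\frac1{35}$.

Stop the chain when it is empty or when its base reaches $\circ$, in which case $\circ$ is infected. One of the two happens almost surely, and the weight is a bounded submartingale. So the infection from $x$ reaches $\circ$ with probability at least $\frac{85}{107}(5/7)^{|x|}$. Since $(5/7)^2>1/2$, (K3) applies.
\end{proof}

\subsection{Lower bound for $d=4$}

Pemantle's bound $\lambda_2\ge0.4255$ on $\T_4$ is too weak for our purpose. We add three-vertex terms to a weighted supermartingale, in the spirit of \cite{Pem,Lig96}.

\begin{proposition}
On $\T_4$ we have $\lambda_2>4/9$.
\end{proposition}

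\begin{proof}
Choose positive weights with $w_y=w_x/\sqrt3$ whenever $y$ is a child of $x$. Then $\sum_{y\sim x}w_y=sw_x$ with $s=2\sqrt3$. Give an edge $xy$ the weight $w_x+w_y$, and a $3$-segment $xyz$ with middle vertex $y$ the weight $w_x+2w_y+w_z$. The $3$-segments that start with the ordered pair $(x,y)$ have total weight $2w_x+(6+s)w_y$. Hence those containing a given edge have $8+s$ times its weight, and those with a given end $x$ have weight $(20+6s)w_x$.

For finite $A$, let $N_j$ be the total weight of the $j$-segments in $A$. Let $M$ be the total weight of the $3$-segments with both ends in $A$ and middle vertex outside $A$. Then
\begin{align*}
\Lc N_1&=(\lambda s-1)N_1-\lambda N_2,\\
\Lc N_2&=\lambda(4+s)N_1-(2+2\lambda)N_2+\lambda M,\\
\Lc M&\ge N_3-(2+4\lambda)M,\\
\Lc(M+N_3)&\ge\lambda\big((8+s)N_2-2N_3\big)-2(M+N_3).
\end{align*}
In the third line, the only gains retained are recoveries of a middle vertex. In the fourth, they are infections of an end by the middle vertex. Put
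\[\Phi=N_1-0.163\,N_2-0.0055\big((M+N_3)+(2+2\lambda)M\big).\]
The terms in $N_3$ cancel, and $\Lc\Phi\le c_1N_1+c_2N_2+c_3M$ with
\begin{align*}
c_1&=\lambda s-1-0.163\,\lambda(4+s),\\
c_2&=-\lambda+0.163\,(2+2\lambda)-0.0055\,\lambda(8+s),\\
c_3&=-0.163\,\lambda+0.0055\big(2+(2+2\lambda)(2+4\lambda)\big).
\end{align*}
At $\lambda=4/9$ all three are below $-0.001$. Fix $\lambda\in(4/9,1/2)$ at which they are still negative.

The counts in the first paragraph give $2N_3\le(8+s)N_2$ and $2M\le(20+6s)N_1-(8+s)N_2$. Since also $N_2\le4N_1$,
\[\Phi\ge N_1-0.163N_2-0.0055N_3-0.022M\ge0.55N_1-0.07N_2\ge0.\]
Together with $\Lc\Phi\le c_1N_1$, this gives $\E\int_0^\infty N_1(\xi_t^{\{\circ\}})\,dt\le w_\circ/|c_1|$. The root is therefore infected for a finite expected time, which rules out local survival.
\end{proof}

\section{Upper bounds on $\lambda_p$}\label{sec:up}

Both bounds rest on the following inequality.

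\begin{lemma}\label{lem:conv}
If $0\le r\le\lambda(2+(d-2)b)$ and $0\le r'\le\lambda(1+(d-1)b)$, then for all $n\ge2$
\[
\big(n+(n-2)r+2r'\big)p_n\ge2r'p_{n-1}+r\sum_{j=1}^{n-2}p_jp_{n-1-j}.
\]
\end{lemma}

\begin{proof}
Let $A$ be an $n$-segment. In the stationary process, the event that all of $A$ is infected is left and entered at the same rate, so
\[np_n=\lambda\sum_{x\in A}\sum_{y\sim x}\p(A\setminus x\subset X,\ x\notin X,\ y\in X).\]
For $y\in A$ the probability equals $p(A\setminus x)-p_n$. For $y\notin A$ it is at least $b\,(p(A\setminus x)-p_n)$, by (K1) applied to $\{x\}$. Hence $np_n\ge\sum_xr_x(p(A\setminus x)-p_n)$, where $r_x=r'$ at the two ends and $r_x=r$ elsewhere. Finally, if $x$ is the $(j+1)$th vertex of $A$, the Harris inequality gives $p(A\setminus x)\ge p_jp_{n-1-j}$.
\end{proof}

\subsection{Explicit bound for $d\ge3$}

Write $u=1/(d-1)$. We bound $b$ from below using a multiplicative version of Pemantle's test function \cite{Pem}, which counts vertices and components.

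\begin{lemma}\label{lem:b}
Let $\lambda\ge u$, $\theta\in(0,1)$, $\mu>0$ and $H=\lambda\theta du\mu$. Suppose that
\begin{align}
(1-\theta)\big(1-\lambda\theta(d-2)\big)&\le u\mu/(1+\mu),\tag{A1}\\
2(1-\theta)/\theta+H&\le2\lambda(d-1)(1-\theta),\tag{A2}\\
(1+u\mu)/\theta-1+H&\le\lambda d(1-\theta).\tag{A3}
\end{align}
Then $b/(1-b)\ge\lambda(d-1)(1-\theta)$.
\end{lemma}

\begin{proof}
Let $\alpha=(1+\mu)^{-u}$ and $Q(A)=\theta^{|A|}\alpha^{c(A)}$, where $c(A)$ is the number of components of $A$. Then
\[\frac{\Lc Q}Q=\sum_{x\in A}\big(\theta^{-1}\alpha^{k_x-1}-1\big)+\lambda\sum_{y\notin A}k_y\big(\theta\alpha^{1-k_y}-1\big).\]
By convexity, for $1\le k\le d$,
\[\alpha^{k-1}\le1-(k-1)\frac{u\mu}{1+\mu},\qquad\alpha^{1-k}\le1+(k-1)u\mu.\]
The adjacency graph between the components of $A$ and their outside neighbours is a forest, so $\sum_{y\notin A}(k_y-1)_+\le c(A)$. The infection term is therefore at most $Hc(A)-\lambda(1-\theta)\sum_{y\notin A}k_y$.

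The resulting bound is a sum over components. A singleton contributes at most $0$ by (A3). A component with $n\ge2$ vertices contributes at most
\[\frac{n(1-\theta)}\theta-\frac{(n-2)u\mu}{\theta(1+\mu)}-\lambda(1-\theta)\big((d-2)n+2\big)+H.\]
This is non-increasing in $n$ by (A1), and non-positive at $n=2$ by (A2). So $q_n\le\theta^n$ by \eqref{eq:super}. As the ratios $q_{n+1}/q_n$ are non-decreasing, $q_3/q_2\le\theta$, and Lemma~\ref{lem:id} gives the claim.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $r,r'$ be as in Lemma~\ref{lem:conv}, and put $R=r/u$, $R'=r'/u$ and $P_n=(d-1)^np_n$. Suppose that $P_1\ge c_1>0$, $P_2\ge c_2\ge c>0$ and
\begin{align}
R(c-u)&>1,\tag{B1}\\
R(c_1-u)+R'(1-u)&\ge2,\tag{B2}\\
R(c_1^2-uc)+2R'(c_2-uc)&\ge3c.\tag{B3}
\end{align}
Then $\lambda\ge\lambda_p$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:conv} reads
\begin{equation}\label{eq:P}
\big(n+u(n-2)R+2uR'\big)P_n\ge2R'P_{n-1}+R\sum_{j=1}^{n-2}P_jP_{n-1-j}.
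\end{equation}
By (B3), $P_3\ge c$. If $n\ge4$ and $P_2,\dots,P_{n-1}\ge c$, the right side of \eqref{eq:P} is at least $c\,(2R'+2Rc_1+(n-4)Rc)$. Twice (B2) plus $n-4$ times (B1) then gives $P_n\ge c$. Thus $\Lambda=\liminf P_n\ge c$. If $\Lambda$ were finite, dividing \eqref{eq:P} by $n$ would give $(1+uR)\Lambda\ge R\Lambda^2$, contradicting (B1). So $P_n\to\infty$, and Proposition~\ref{prop:seg} applies.
\end{proof}

Appendix~\ref{app} gives parameters satisfying (A1)--(A3) and (B1)--(B3), at $\lambda=5/6$ for $d=3$ and at $\lambda=1/(d-\frac74)$ for $d\ge4$. This proves Theorem~\ref{thm:p}(a).

\subsection{Sharp bound for large $d$}

Here and in Section~\ref{sec:low}, $d$ is large and $\lambda_1<\lambda\le1/(d-2)$, and all error terms are uniform in $\lambda$. By (K2) and Lemma~\ref{lem:id},
\[\lambda d=1+O(1/d),\qquad 0<b\le\pi\le\frac1{d-1},\qquad\rho=b+O(d^{-2}).\]
There are at most $(4(d-1))^j$ closed walks of length $2j$ from $\circ$. Domination by the branching random walk therefore gives
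\begin{equation}\label{eq:g}
g:=\int_0^\infty\p\big(\circ\in\xi_t^{\{\circ\}}\big)\,dt\le\sum_{j\ge0}\big(4\lambda^2(d-1)\big)^j=1+O(1/d).
\end{equation}
In particular, almost surely no infection path visits a fixed vertex at arbitrarily late times.

\begin{lemma}\label{lem:rho}
We have $\rho=\pi+O(d^{-2})$, and so $d\rho=d-1-1/\lambda+O(1/d)$.
\end{lemma}

\begin{proof}
The upper bound on $\rho$ is contained in the estimates above. Let $y,z$ be distinct neighbours of $x$. By the last assertion of Lemma~\ref{lem:id}, the lower bound follows from
\begin{equation}\label{eq:cov}
\p(y,z\in X)\le\rho^2+O(\rho d^{-2}).
\end{equation}
Confine the infection from $y$ to the component of $\T_d\setminus x$ containing $y$. Let $Y$ be the event that it survives, and let $I_y$ be the set of times at which it meets an arrow $y\to x$. Define $Z$ and $I_z$ likewise. The pairs $(Y,I_y)$ and $(Z,I_z)$ are independent, and $\E|I_y|\le\lambda g$. If $y\in X$ and $Y$ fails, there is an infinite path from $(x,t)$ for some $t\in I_y$. We split $\{y,z\in X\}$ into three cases.

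Both $Y$ and $Z$ occur with probability at most $\rho^2$.

If only $Z$ occurs, then for some $t\in I_y$ there is a path from $(x,t)$ that avoids the component of $z$ and either is infinite or ends at an arrow $x\to z$. This event is independent of $Z$. So this case and its mirror image each have probability at most $\rho\cdot\lambda g(\rho+\lambda g)$.

If neither occurs, then there are $t\in I_y$ and $t'\in I_z$ with an infinite path from $(x,\max(t,t'))$. That path uses only later marks, so the expected number of such pairs is at most $(\lambda g)^2\rho$. Adding the cases gives \eqref{eq:cov}.
\end{proof}

\begin{proposition}\label{prop:up}
If $\lambda_1<\lambda<\lambda_p$, then $d\rho\le a_*+O(1/d)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:seg}, $G(z)=\sum_{n\ge0}p_nz^n$ converges on $[0,d-1)$. Put $\kappa=\lambda(d-2)b$, and apply Lemma~\ref{lem:conv} with $r=2\lambda+\kappa$ and $r'=\lambda+\kappa$. For $n\ge2$ we get
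\[(1+r)np_n\ge r\sum_{j=0}^{n-1}p_jp_{n-1-j}-2\lambda p_{n-1}.\]
This also holds for $n=1$, because $\rho\ge\kappa/(1+\kappa)$. Hence $(1+r)G'\ge rG^2-2\lambda G$, with $G(0)=1$. Integrating over $[0,d-1)$,
\[d-1\le(1+r)\int_1^\infty\frac{dG}{G(rG-2\lambda)}=\frac{1+r}{2\lambda}\log\Big(1+\frac2{(d-2)b}\Big).\]
As $r=O(1/d)$, the logarithm is at least $2-O(1/d)$. So $(d-2)b\le a_*+O(1/d)$, and $\rho=b+O(d^{-2})$ finishes the proof.
\end{proof}

\section{Lower bound on $\lambda_p$}\label{sec:low}

Fernley and Jacob observed \cite[Section 6]{FJ} that, for fixed $j$ and large $d$, draining $j$ consecutive vertices in one direction costs about $d^{-j}/j!$. We need a bound of this kind that includes the sources of infection and is uniform in the length of the segment.

Identify a line in $\T_d$ with $\mathbb Z$. For $x\in\mathbb Z$, let $S_x$ be the component of $x$ after the edges of the line are deleted. The \emph{marks of $x$} are the marks inside $S_x$ together with the arrows $x\to x\pm1$. They are independent for different $x$.

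An \emph{exit} of $x$ is the time $t$ of an arrow $x\to y$ of one of two kinds. For a \emph{line exit}, $y=x\pm1$. For a \emph{side exit}, $y\in S_x$ and there is an infinite infection path from $(y,t)$ that avoids $x$. Side exits have intensity at most $(d-2)\lambda\rho\le\rho$, so all exits together have intensity $\iota\le\rho+2\lambda=O(1/d)$. Different edges produce exits independently. Pairs of distinct exits therefore have intensity at most $\iota^2+d\lambda^2\rho=O(d^{-2})$. The exits are independent of the recoveries at $x$.

Let $\mathcal E_x(s)$ be the set of exits $t\ge s$ such that an infection path inside $S_x$ joins $(x,s)$ to $(x,t)$. Every infinite path from $(x,s)$ follows the arrow of an exit in $\mathcal E_x(s)$. This is its first departure from $S_x$ if there is one, and otherwise its last departure from $x$.

Say that $x$ \emph{points to $x\pm1$ at time $t$} if $\mathcal E_x(0)=\{t\}$, this exit is an arrow to $x\pm1$, and $x$ has no recovery in $[0,t]$. A vertex has at most one pointer, and for each direction its time has density at most $\lambda e^{-t}$. Finally, let
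\[U_x(s)=\{\mathcal E_x(0)\ne\varnothing,\ \mathcal E_x(s)\ne\varnothing,\ x\text{ has no pointer at a time later than }s\}.\]
All these objects depend only on the marks of $x$.

\begin{lemma}\label{lem:U}
There is an absolute constant $C$ such that $\p(U_x(s))\le\rho e^{-s}+Cd^{-2}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $J(s)$ be the interval from $s$ to the next recovery at $x$. Whether $t$ is an exit depends only on marks from time $t$ onwards. So \eqref{eq:g} gives $\E|\mathcal E_x(s)\setminus J(s)|\le\iota(g-1)=O(d^{-2})$, and the same holds at $s=0$. The set $J(0)\cup J(s)$ is independent of the exits, and its length has second moment at most $8$. Hence it contains two exits with probability $O(d^{-2})$.

Outside these exceptional events, $U_x(s)$ forces $\mathcal E_x(0)=\mathcal E_x(s)=\{t\}$ for some $t\in J(0)$ with $t>s$. If $t$ were a line exit, it would be a pointer later than $s$. So $t$ is a side exit, and the expected number of side exits in $J(0)\cap(s,\infty)$ is at most $\rho e^{-s}$.
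\end{proof}

\begin{proposition}\label{prop:low}
If $\lambda_p<\lambda\le1/(d-2)$, then $d\rho\ge a_*-O(1/d)$.
\end{proposition}

\begin{proof}
Suppose that $\{1,\dots,n\}\subset X$. Examine the pointers of these vertices in decreasing order of time. Keep the pointer of $x$ unless a pointer to $x$ has already been kept. Times then increase along any chain of kept pointers, so two kept pointers never face each other.

Call a vertex without a kept pointer a \emph{source}. For a source $x$, let $s_x$ be the latest time of a kept pointer to $x$, or $0$ if there is none. We claim that $U_x(s_x)$ occurs. First, $\mathcal E_x(0)\ne\varnothing$ because $x\in X$. Second, if $x'\in X$ points to $x$ at time $s_x$, then every infinite path from $(x',0)$ passes through $(x,s_x)$, so $\mathcal E_x(s_x)\ne\varnothing$. Third, if $x$ has a pointer, it was discarded, so its time is earlier than $s_x$.

The segment thus splits into a run of left pointers, a sequence of pieces, and a run of right pointers. Each piece consists of a run of right pointers, one source, and a run of left pointers. Runs may be empty.

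We take a union bound over these patterns. For a fixed pattern, condition on the marks of the vertices that are not sources. This determines all the times $s_x$, and the events $U_x(s_x)$ are then independent. A given run of $j$ vertices has pointers in the prescribed direction, at times that increase along the run and stay below $t$, with probability at most $(\lambda(1-e^{-t}))^j/j!$. Use Lemma~\ref{lem:U} with $e^{-s}=\int_s^\infty e^{-t}dt$. Giving weight $z$ to each vertex, a piece has generating function at most
\[
F(z)=z\rho\int_0^\infty e^{-t}e^{2\lambda z(1-e^{-t})}\,dt+\frac{Cz}{d^2}e^{2\lambda z}
=\frac\rho{2\lambda}\big(e^{2\lambda z}-1\big)+\frac{Cz}{d^2}e^{2\lambda z}.
\]
Each of the two outer runs contributes at most $e^{\lambda z}$. Hence
\[\sum_np_nz^n\le e^{2\lambda z}\sum_{k\ge0}F(z)^k.\]
Since $X$ percolates, Proposition~\ref{prop:seg} shows that the left side diverges at $z=d-1$. So
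\[1\le F(d-1)=\frac{e^2-1}2\,d\rho+O(1/d).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}(b)]
By \eqref{eq:FJ} and Theorem~\ref{thm:p}(a), $\lambda_1<\lambda_p<1/(d-2)$. Insert Lemma~\ref{lem:rho} into Propositions~\ref{prop:up} and~\ref{prop:low}, and let $\lambda$ tend to $\lambda_p$ from either side. This gives
\[1/\lambda_p=d-1-a_*+O(1/d)=d-\coth1+O(1/d),\]
which is the claimed expansion. Lemma~\ref{lem:rho} at $\lambda_p$ then gives $\rho(\lambda_p)$. Letting $\lambda\downarrow\lambda_1$ in the same lemma and using (K2) gives $1/\lambda_1=d-1+O(1/d)$, and hence the formula for $\lambda_p-\lambda_1$.
\end{proof}

\appendix
\section{Calculations for Theorem~\ref{thm:p}(a)}\label{app}

\textbf{The case $d=3$.} Take $\lambda=\frac56$, $\theta=\frac45$ and $\mu=\frac2{13}$, so that $H=\frac2{13}$. Conditions (A1)--(A3) read $\frac1{15}\le\frac1{15}$, $\frac{17}{26}\le\frac23$ and $\frac12\le\frac12$. Hence $b\ge\frac14$, and Lemma~\ref{lem:id} gives $\rho\ge\frac5{13}$ and $p_2=\frac35\rho$. We may therefore take
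\[R=\tfrac{15}4,\quad R'=\tfrac52,\quad c_1=\tfrac{10}{13},\quad c_2=\tfrac{12}{13},\quad c=\tfrac45.\]
The left sides of (B1)--(B3) exceed $1.1$, $2.2$ and $3.3$ respectively, as required.

\textbf{Conditions (A1)--(A3) for $d\ge4$.} Now $0<u\le\frac13$ and $\lambda=\ell u$, where $\ell=1/(1-0.75u)$. Take $\theta=1-0.36u$ and $\mu=hu$, with $h=0.256$ for $d=4$ and $h=0.25$ for $d\ge5$. The three conditions become
\begin{align*}
(1+hu)(0.2196-0.1296u)&\le h(1-0.75u),\\
h\theta^2(1+u)&\le0.2808,\\
(0.36+hu)(1-0.75u)&\le(1+u)\theta(0.36-\theta hu).
\end{align*}
The second holds because $\theta^2(1+u)\le1+0.28u$. For $d=4$, the first reads $0.1914\ldots\le0.192$ and the third reads $0.334\le0.3342\ldots$. For $d\ge5$ we have $u\le\frac14$, and the right side minus the left side in the first and third conditions equals
\[0.0304-0.1128u+0.0324u^2\quad\text{and}\quad u\,(0.0004-0.0121u+0.1476u^2-0.0324u^3).\]
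The former is positive since $0.1128u\le0.0282$. The bracket in the latter is at least $0.0004-0.0121u+0.13u^2$, which has negative discriminant.

\textbf{Conditions (B1)--(B3) for $d\ge4$.} Lemma~\ref{lem:b} gives $b\ge0.36u/(1-0.39u)$. Hence $(d-2)b\ge0.36-0.26u$ and $(d-1)b\ge0.36+0.14u$, so we may take
\[R=\ell(2.36-0.26u),\qquad R'=\ell(1.36+0.14u).\]
By Lemma~\ref{lem:id},
\[P_1\ge\frac{0.36(1+u)}{1-0.78u+0.6525u^2},\qquad P_2=\frac{7P_1}{4(1+u)}.\]
For $u\le\frac13$,
\[(1+0.69u)(1-0.78u+0.6525u^2)=1-u\,(0.09-0.1143u-0.450225u^2)\le1.\]
So we may take
\[c_1=0.36(1+u)(1+0.69u),\qquad c_2=0.63(1+0.69u),\qquad c=0.6+0.3u.\]
These satisfy $c_1^2-uc\ge0.1296-0.168u$ and $c_2-uc\ge0.63-0.27u$. In (B1), (B2) and (B3), the left side minus the right side, divided by $\ell$, is then at least
\[0.416-1.058u,\qquad0.2096-0.738u+0.52u^2,\qquad0.219-0.715u+0.675u^2\]
respectively. Each of these decreases on $[0,\frac13]$ and exceeds $0.02$ at $u=\frac13$.

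\end{document}
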